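\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\C}{\mathbf C}
\newcommand{\res}{\operatorname{res}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title[Jacquet-Langlands for irreducible representations]{A Jacquet-Langlands correspondence for all irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $G'=GL_r(D)$ be an inner form of $G=GL_n(F)$, with $F$ a non-archimedean local field. Badulescu constructed a surjective morphism $\LJ$ from the Grothendieck group of $G$ to that of $G'$, and asked whether it has a section that preserves irreducibility. We prove that it does: every irreducible representation of $G'$ is the image of an irreducible representation of $G$. We determine the sign of every coefficient of $\LJ(\pi)$ for $\pi$ irreducible, and we classify the sections which commute with parabolic induction and preserve irreducibility up to sign. We also show that, for $D\neq F$, Badulescu's conjecture on the transfer of Langlands quotients holds exactly when $r\leq 4$.

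\tableofcontents

\section{Introduction}

The purpose of this article is to extend the local Jacquet-Langlands correspondence to all irreducible representations of an inner form of $GL_n$, keeping both the character relation and irreducibility.

Let $F$ be a non-archimedean local field of any characteristic and $D$ a central division algebra of dimension $d^2$ over $F$. Put $G'=GL_r(D)$, $n=rd$ and $G=GL_n(F)$. Representations are smooth, complex and of finite length, and $Grot$ denotes their Grothendieck group. The classical correspondence ([DKV], [Ba4]) is a bijection $\C$ from the essentially square integrable representations of $G$ to those of $G'$. Badulescu proved in [Ba1] (see also [Ba2]) that there is a unique group morphism
$$\LJ:Grot(G)\to Grot(G')$$
such that
$$\chi_\pi(g)=(-1)^{n-r}\chi_{\LJ(\pi)}(g')$$
whenever $g\in G$ and $g'\in G'$ have the same separable characteristic polynomial. He showed that $\LJ$ extends $\C$ and is surjective. Thus each irreducible character of $G'$ comes from a \emph{virtual} character of $G$. Two questions are left open in [Ba1]:

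\smallskip
1) does $\LJ$ have a section which takes irreducible representations to irreducible representations?

2) if $\sigma$ is an essentially square integrable representation of a Levi subgroup of $G$ that transfers to $G'$, does $\LJ$ take the Langlands quotient $Lg(\sigma)$ to $Lg(\C(\sigma))$?
\smallskip

\noindent A positive answer to 2), which would settle 1), is conjectured in [Ba1, \S3.4] and checked there in some cases, including $r=2$.

Later work deals mostly with special classes of representations. The image of an irreducible unitary representation is zero or, up to sign, irreducible and unitary ([Ta2], [Ba3], [BHLS]). Not every irreducible unitary representation of $G'$ is obtained in this way ([Ba3, \S3]; see also [AKMS]). The image of a ladder representation can be read off from the determinantal formula of [LM1]. For general $\sigma$ one knows that $\LJ(Lg(\sigma))$ is $Lg(\C(\sigma))$ plus an integral combination of smaller terms ([Ba3, \S2.7]). For $r=1$ and coefficients modulo $\ell$, Dat [Da] constructed a section which preserves irreducibility up to sign, and observed that in that setting the sign cannot always be removed. As far as we know, question 1) has remained open. Our main result answers it.

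\medskip
\noindent{\bf Theorem A.} {\it For every irreducible representation $\pi'$ of $G'$ there is an irreducible representation $\pi$ of $G$ such that $\LJ(\pi)=\pi'$. There is also an irreducible representation of $G$ with image $-\pi'$, except precisely when $\C^{-1}(\rho')$ is cuspidal for every $\rho'$ in the cuspidal support of $\pi'$.

In particular $\LJ$ has a section which takes irreducible representations to irreducible representations. It can be chosen to extend $\C^{-1}$ and to commute with twisting by characters.}
\medskip

The section constructed in [Ba1] commutes with parabolic induction but does not preserve irreducibility. The two properties turn out to be compatible, provided that one allows signs and does not require the section to extend $\C^{-1}$. Let $\R(F)=\bigoplus_n Grot(GL_n(F))$ and $\R(D)=\bigoplus_r Grot(GL_r(D))$. These are rings under parabolic induction, and $\LJ$ defines a ring morphism $\R(F)\to\R(D)$. Over each cuspidal line of the split groups lie finitely many cuspidal lines of the groups $GL_r(D)$ (see \S\ref{coord}).

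\medskip
\noindent{\bf Theorem B.} {\it The ring morphisms $\theta:\R(D)\to\R(F)$ which satisfy $\LJ\circ\theta=\mathrm{id}$ and take every irreducible representation to an irreducible representation up to sign are in explicit bijection with the ways of choosing, for each cuspidal line of the split groups, a total order on the lines lying over it. If $d>1$, each such $\theta$ takes some cuspidal representation to the negative of an irreducible representation.}
\medskip

The existence part of Theorem B gives Theorem A up to sign. It comes from writing $\LJ$ as the restriction of polynomials on unitriangular matrices to a non-standard Levi subgroup, and lifting by Schur complements. The irreducibility of the lifts rests on a theorem of Badulescu, Lapid and M\'inguez [BLM].

To remove the sign we need to know the signs in $\LJ(\pi)$ for an arbitrary irreducible $\pi$. Let $\lambda(\pi)$ be the number of pairs of linked segments in the Langlands multisegment of $\pi$. For $\pi'=Lg(\C(\sigma))$ put $\lambda(\pi')=\lambda(Lg(\sigma))$, so that links are always counted on the split side.

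\medskip
\noindent{\bf Theorem C.} {\it For every irreducible representation $\pi$ of $G$,
$$\LJ(\pi)=\sum_{\pi'}(-1)^{\lambda(\pi)+\lambda(\pi')}N(\pi,\pi')\,\pi'\qquad\text{with all }N(\pi,\pi')\geq 0,$$
where $\pi'$ runs over the irreducible representations of $G'$.}
\medskip

The integers $N(\pi,\pi')$ are multiplicities in hyperbolic localizations of intersection complexes of Schubert varieties. This positivity is due to Billey and Braden ([BB], [Br]); our contribution is to connect it with $\LJ$. It also lets us settle question 2).

\medskip
\noindent{\bf Theorem D.} {\it Suppose $d>1$. The equality $\LJ(Lg(\sigma))=Lg(\C(\sigma))$ holds for all $\sigma$ if and only if $r\leq 4$.}
\medskip

The new point here is the exact range. A counterexample with $d=2$ and $r=12$ can already be derived from Moroianu's example in [Ba1, \S3.3].

Section 2 fixes notation and constructs the lifts up to sign. Theorems C, A and B are proved, in this order, in Section 3, and Theorem D in Section 4.

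\section{Irreducibility of certain induced representations}

\subsection{Multisegments}\label{multi}

Let $\rho$ be an irreducible cuspidal representation of $GL_h(F)$, and $\nu=|\det|$. Its \emph{line} is $\{\nu^a\rho: a\in\Z\}$. For integers $a<b$ we write $[a,b)$ for the segment $\{\nu^a\rho,\dots,\nu^{b-1}\rho\}$, and call $a$ and $b$ its \emph{endpoints}. Let $x_{ab}\in\R(F)$ be the essentially square integrable representation attached to it. We put $x_{aa}=1$ and $x_{ab}=0$ for $a>b$.

A multisegment $\m$ is a finite sum of segments, in which empty segments $[a,a)$ are discarded. Let $M(\m)$ be the corresponding product of the $x_{ab}$ and $L(\m)$ its Langlands quotient. The representations supported on the line of $\rho$ span the polynomial ring
$$\R(F)_\rho=\Z[x_{ab}: a<b],$$
and both the $M(\m)$ and the $L(\m)$ form bases of it.

The segments $[a,b)$ and $[a',b')$ are \emph{linked} if $a<a'\leq b<b'$, or the same with their roles exchanged. Replacing them by $[a,b')$ and $[a',b)$ is an \emph{elementary operation}. We write $\n\leq\m$ if $\n$ is obtained from $\m$ by a sequence of such operations. These never increase the number of segments. We use four known results.

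\smallskip
{\bf (R1)} ([Ze1], [Ta1]) $L(\n)$ occurs in $M(\m)$ if and only if $\n\leq\m$, and $L(\m)$ occurs exactly once.

\smallskip
{\bf (R2)} ([Ze1, \S9], [Au]) Let $X$ be the unitriangular matrix $(x_{ab})$. The ring involution given by $x_{ab}\mapsto(-1)^{b-a}(X^{-1})_{ab}$ permutes the irreducible representations. It takes $L(\m)$ to the representation $Z(\m)$ attached to $\m$ in Zelevinsky's classification.

\smallskip
{\bf (R3)} ([BLM]) Suppose that no segment of $\m$ is juxtaposed to a segment of $\n$, where $[a,b)$ and $[a',b')$ are juxtaposed if $b=a'$ or $b'=a$. Then $Z(\m)\times L(\n)$ is irreducible. In particular this holds if $\m$ and $\n$ have no endpoint in common.

\smallskip
For the last result, let $\ba=(a_1\leq\dots\leq a_k)$ and $\bb=(b_1\geq\dots\geq b_k)$. Let $l$ be the length function of the symmetric group $S_k$, and $P_{y,w}$ its Kazhdan-Lusztig polynomials. Put
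$$M_y(\ba,\bb)=\prod_{i=1}^k x_{a_i b_{y(i)}},\qquad
K_w(\ba,\bb)=\sum_{y\leq w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,M_y(\ba,\bb).$$
The $K_w$ are Kazhdan-Lusztig immanants in the sense of [RS]. Call $w$ \emph{admissible} for $(\ba,\bb)$ if

-- $a_i\leq b_{w(i)}$ for all $i$,

-- $w(i)<w(i+1)$ whenever $a_i=a_{i+1}$,

-- $w^{-1}(j)<w^{-1}(j+1)$ whenever $b_j=b_{j+1}$.

\noindent In that case put $\m_w=\sum_i[a_i,b_{w(i)})$. For fixed $(\ba,\bb)$, distinct admissible permutations give distinct multisegments. Every multisegment is $\m_w$ for a unique triple $(\ba,\bb,w)$ that involves no empty segment; we call this $w$ the \emph{permutation of} the multisegment.

\smallskip
{\bf (R4)} $K_w(\ba,\bb)=L(\m_w)$ if $w$ is admissible, and $K_w(\ba,\bb)=0$ otherwise. The same formula holds on every cuspidal line of the groups $GL_r(D)$.

\smallskip
This is the $p$-adic Kazhdan-Lusztig formula ([Ze2], [CG]) in the form given by [AS] and [Su]. See [LM2, \S10.1], and [LM2, Theorem 3.8] for the passage to arbitrary $\rho$ and $D$. It is stated there for Zelevinsky's classification, and the involution converts it to the form above. The vanishing assertion is elementary. If the first condition fails for $w$, it fails for every $y\leq w$. If another condition fails, the terms cancel in pairs.

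By (R4), the polynomial $L(\m)$ depends only on the relative order of the endpoints of $\m$. We may therefore use (R4) to define $L(\m)$ when the endpoints are rational. Let $T\subset\Q$ have finitely many points in each bounded interval, and put
$$\A_T=\Z[x_{ab}: a<b\text{ in }T].$$
The $L(\m)$ with endpoints in $T$ form a basis of $\A_T$; we call them its \emph{basis elements}. If $T'\subset T$, every basis element of $\A_{T'}$ is a basis element of $\A_T$.

An increasing bijection from $T$ onto an interval of $\Z$ transports (R1)--(R4) to $\A_T$. Let $X_T=(x_{ab})_{a,b\in T}$, and let $\iota_T$ be the ring involution of $\A_T$ with $\iota_T(X_T)=X_T^{-1}$. Give $x_{ab}$ the degree $\#(T\cap[a,b))$, and let $|\m|_T$ be the degree of $M(\m)$. Then (R2) reads
\begin{equation}\label{iota}
\iota_T(L(\m))=(-1)^{|\m|_T}Z_T(\m),
\end{equation}
where $Z_T(\m)$ is a basis element of $\A_T$, which depends on $T$.

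\subsection{The morphism $\LJ$ in coordinates}\label{coord}

A \emph{colouring} of $T$ is a map $\gamma$ from $T$ to a finite set. A multisegment $\m$ is \emph{$\gamma$-compatible} if the two endpoints of each of its segments have the same colour. We then write $\m=\sum_c\m_c$, where $\m_c$ collects the segments of colour $c$. Put
$$\A_T^\gamma=\Z[x_{ab}:\gamma(a)=\gamma(b)]=\bigotimes_c\A_{\gamma^{-1}(c)},\qquad L^\gamma(\m)=\prod_cL(\m_c).$$
The $L^\gamma(\m)$ form a basis of $\A_T^\gamma$. In general they are not basis elements of $\A_T$. Let
$$\res:\A_T\to\A_T^\gamma$$
be the ring morphism which fixes $x_{ab}$ if $\gamma(a)=\gamma(b)$ and kills it otherwise.

By [Ba1, \S3], $\LJ$ is the ring morphism which takes an essentially square integrable representation $\delta$ of $GL_n(F)$ to $\C(\delta)$ if $d$ divides $n$, and to $0$ otherwise. Return to the line of $\rho$ and put $s=d/\gcd(d,h)$. Then $\LJ(x_{ab})\neq0$ exactly when $s$ divides $b-a$.

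The representation $\rho'_a=\C(x_{a,a+s})$ is cuspidal, and $\C(x_{ab})$ is attached to the segment $\{\rho'_a,\rho'_{a+s},\dots,\rho'_{b-s}\}$ ([DKV], [Ta1]; see [Ba1, \S3.3]). So the $\rho'_a$ make up $s$ cuspidal lines, one for each class of $a$ modulo $s$. We say that these \emph{lie over} the line of $\rho$. Each cuspidal line of the groups $GL_r(D)$ lies over exactly one line of the split groups. Let $\R(D)_\rho$ be the span of the representations supported on these $s$ lines.

A product of irreducible representations supported on distinct lines is irreducible ([Ze1], [Ta1]). Together with (R4) for $D$, this gives the following dictionary.

\medskip
\noindent{\it Let $\gamma:\Z\to\Z/s\Z$ be the projection. Identify $\R(F)_\rho$ with $\A_\Z$, and identify $\R(D)_\rho$ with $\A_\Z^\gamma$ by $\C(x_{ab})\mapsto x_{ab}$. Then $\LJ=\res$, and the irreducible representations in $\R(D)_\rho$ are the $L^\gamma(\m)$. If $\m$ is $\gamma$-compatible and $L(\m)=Lg(\sigma)$, then $L^\gamma(\m)=Lg(\C(\sigma))$.}
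\medskip

The rings $\R(F)$ and $\R(D)$ are the tensor products, over all lines, of the $\R(F)_\rho$ and the $\R(D)_\rho$. Their irreducible representations are the products of those of the factors. Finally, $\LJ$ respects the grading by cuspidal support, if the support of $\rho'_a$ is counted as $[a,a+s)$. We may therefore work on one line at a time.

\subsection{Schur complements}

For $P\subset T$ and $a<b$ in $T$, put
$$y^P_{ab}=\sum_{j\geq0}\ \sum_{\substack{a<p_1<\dots<p_j<b\\ p_1,\dots,p_j\in P}}(-1)^j\,x_{ap_1}x_{p_1p_2}\cdots x_{p_jb},$$
the term $j=0$ being $x_{ab}$. Only $P\cap(a,b)$ matters. Note that $(X_T^{-1})_{ab}=-y^T_{ab}$.

\begin{lemma}\label{schur}
Let $E\subset T$, and let $a<b$ be in $E$. Then $\iota_T(\iota_E(x_{ab}))=y_{ab}^{T\setminus E}$.
\end{lemma}

\pf Let $Y$ be the unitriangular matrix indexed by $E$ with entries $y^{T\setminus E}_{ab}$. Expand $(X_T^{-1})_{ab}$ as a sum over chains from $a$ to $b$, and group the chains according to their points in $E$. This shows that the $E\times E$ block of $X_T^{-1}$ is $Y^{-1}$. So $\iota_T(X_E)=Y^{-1}$, and $\iota_T(\iota_E(X_E))=\iota_T(X_E)^{-1}=Y$.\qed
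\medskip

Let $\gamma$ be a colouring of $T$, and $\prec$ a total order on the colours. Define a ring morphism
$$\theta_\prec:\A_T^\gamma\to\A_T,\qquad \theta_\prec(x_{ab})=y_{ab}^{\{p\,:\,\gamma(p)\prec\gamma(a)\}}.$$
Each monomial of $\theta_\prec(x_{ab})$ other than $x_{ab}$ has a factor $x_{ap}$ with $\gamma(p)\neq\gamma(a)$. Hence
$$\res\circ\,\theta_\prec=\mathrm{id}.$$

\begin{theo}\label{lift}
For every $\gamma$-compatible $\m$, the element $(-1)^{e(\m)}\theta_\prec(L^\gamma(\m))$ is a basis element of $\A_T$, where
$$e(\m)=\sum_{[a,b)\in\m}\#\{p\in T\cap(a,b):\gamma(p)\prec\gamma(a)\}.$$
\end{theo}

\pf We use induction on the number of colours. With one colour, $\theta_\prec$ is the identity. Otherwise let $c$ be the largest colour, $E=\gamma^{-1}(c)$ and $T'=T\setminus E$. On the other colours, $\theta_\prec$ coincides with the morphism defined in the same way for $T'$. By induction,
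$$\theta_\prec\big(L^\gamma(\m-\m_c)\big)=(-1)^{e(\m-\m_c)}L(\n),$$
where $\n$ has its endpoints in $T'$.

By Lemma \ref{schur}, $\theta_\prec$ agrees with $\iota_T\circ\iota_E$ on $\A_E$. By \eqref{iota}, $\iota_E(L(\m_c))=(-1)^{|\m_c|_E}L(\m^\dagger)$ for some $\m^\dagger$ with endpoints in $E$. Since $\iota_E$ preserves the degree $|\cdot|_T$, we have $|\m^\dagger|_T=|\m_c|_T$. Applying \eqref{iota} again gives
$$\theta_\prec(L(\m_c))=(-1)^{|\m_c|_T-|\m_c|_E}Z_T(\m^\dagger)=(-1)^{e(\m_c)}Z_T(\m^\dagger).$$
The multisegments $\m^\dagger$ and $\n$ have no endpoint in common. By (R3), $Z_T(\m^\dagger)L(\n)$ is a basis element.\qed

\medskip
\noindent{\bf Remark.} For $s=2$, the lift of $L^\gamma(\m)$ is, up to sign, a product $L(\m_0)\times Z(\m_1^\dagger)$. One of the two lines is lifted through the Langlands classification and the other through Zelevinsky's. Theorem \ref{lift} is close in spirit to the compatibility of canonical bases with the braid group action [Lu], which we do not use.

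\section{A correspondence for irreducible representations}

\subsection{The signs of $\LJ$}\label{signs}

Fix a colouring $\gamma$ of $T$ and sequences $\ba$, $\bb$ in $T$ as in \S\ref{multi}. Put
$$I_c=\{i:\gamma(a_i)=c\},\quad J_c=\{j:\gamma(b_j)=c\},\quad \mathcal Y=\{y\in S_k: y(I_c)=J_c\text{ for all }c\}.$$
If $\mathcal Y$ is not empty, it is a coset $W'y_0$ of the group $W'$ of permutations preserving each $J_c$. For $y\in\mathcal Y$, let $y_c\in S_{|J_c|}$ be the bijection $I_c\to J_c$ induced by $y$, read through the increasing enumerations of the two sets. We take for $y_0$ the element of $\mathcal Y$ whose components $(y_0)_c$ are all trivial.

Billey and Braden deduced the following from Braden's theorem on hyperbolic localization [Br]. It is the identity displayed in the proof of the main theorem of [BB, \S4.3], applied to the parabolic subgroup $W'$.

\smallskip
{\bf (R5)} For every $w\in S_k$ there are integers $N(w,u)\geq0$, $u\in\mathcal Y$, such that
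\begin{equation}\label{bb}
P_{y,w}(1)=\sum_{u\in\mathcal Y}N(w,u)\prod_cP_{y_c,u_c}(1)\qquad\text{for all }y\in\mathcal Y.
\end{equation}

This system is unitriangular, so it determines the $N(w,u)$. Taking $y=y_0$ gives
\begin{equation}\label{bound}
\sum_{u\in\mathcal Y}N(w,u)\leq P_{y_0,w}(1).
\end{equation}

\begin{theo}\label{formula}
For every $w\in S_k$,
$$\res K_w(\ba,\bb)=\sum_{u\in\mathcal Y,\ u\text{ admissible}}(-1)^{l(w)-l(u)}N(w,u)\,L^\gamma(\m_u).$$
\end{theo}

\pf Let $\ba^c$ and $\bb^c$ be the subsequences of colour $c$. We have $\res M_y(\ba,\bb)=0$ for $y\notin\mathcal Y$, and $\res M_y(\ba,\bb)=\prod_cM_{y_c}(\ba^c,\bb^c)$ for $y\in\mathcal Y$. Both $(-1)^{l(y)}$ and $\prod_c(-1)^{l(y_c)}$ transform under $W'$ by the sign character. So, for $y,u\in\mathcal Y$,
$$(-1)^{l(u)-l(y)}=\prod_c(-1)^{l(u_c)-l(y_c)}.$$
Substituting \eqref{bb} into the definition of $K_w$ now gives
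$$\res K_w(\ba,\bb)=\sum_{u\in\mathcal Y}(-1)^{l(w)-l(u)}N(w,u)\prod_cK_{u_c}(\ba^c,\bb^c).$$
Equal entries of $\ba$, or of $\bb$, have the same colour. Hence $u$ is admissible if and only if every $u_c$ is. By (R4) the product is $L^\gamma(\m_u)$ in that case, and $0$ otherwise.\qed

\medskip
\noindent{\bf Proof of Theorem C.} Since $\lambda$ is additive over lines, we may work on one line. Let $u$ be admissible for $(\ba,\bb)$. Its inversions are the pairs $(i,j)$ with $a_i<a_j$ and $b_{u(i)}<b_{u(j)}$. Those with $a_j\leq b_{u(i)}$ are the linked pairs of $\m_u$. The others are all the pairs with $b_{u(i)}<a_j$, and their number depends only on $(\ba,\bb)$. So for admissible $w$ and $u$,
$$l(w)-l(u)=\lambda(L(\m_w))-\lambda(L(\m_u)).$$
The theorem follows from Theorem \ref{formula} and \S\ref{coord}.\qed

\begin{cor}\label{smooth}
If the permutation of $\m$ avoids the patterns $3412$ and $4231$, then $\LJ(L(\m))$ is zero or irreducible up to sign.
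\end{cor}

\pf The Schubert variety of such a permutation $w$ is smooth [LS], so $P_{y,w}(1)\leq1$ for all $y$. Apply \eqref{bound}.\qed

\medskip
Ladder representations are the case where $w$ is the longest element.

\subsection{Correspondence between the irreducible representations}

Theorem \ref{lift} provides a lift with a sign that may be wrong. We now produce a lift with the opposite sign, by letting a simple reflection act on the first one.

\begin{prop}\label{flip}
Let $s\geq2$, let $\gamma:\Z\to\Z/s\Z$ be the projection, and let $\m\neq0$ be $\gamma$-compatible. Then both $L^\gamma(\m)$ and $-L^\gamma(\m)$ are images under $\res$ of basis elements of $\A_\Z$.
\end{prop}

\pf After a translation, the smallest endpoint of $\m$ is $0$. Order the colours by $0\prec1\prec\dots\prec s-1$.

\smallskip
{\it Step 1: separating two beginnings.} Choose rational numbers $0<\alpha<\beta<1$. Put $T=\{0,\alpha,\beta,1,2,3,\dots\}$, and extend $\gamma$ by $\gamma(\alpha)=0$ and $\gamma(\beta)=1$. Define $\widehat\m$ by two changes to $\m$:

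-- among the segments beginning at $0$, take a shortest one and make it begin at $\alpha$;

-- among the segments beginning at $1$, take a longest one and make it begin at $\beta$; if there is none, add the segment $[\beta,1)$.

Let $\mathcal B\subset\A_T$ be the subring generated by the $x_{ab}$ with $b\notin\{\alpha,\beta\}$. Define ring morphisms $\spe:\mathcal B\to\A_\Z$ and $\tau:\mathcal B\to\mathcal B$ by
$$\spe(x_{\alpha b})=x_{0b},\quad\spe(x_{\beta b})=x_{1b},\qquad\tau(x_{\alpha b})=x_{\beta b},\quad\tau(x_{\beta b})=x_{\alpha b},$$
both fixing the other generators. In particular $\spe(x_{\beta1})=1$.

We claim that $\spe(L(\widehat\m_c))=L(\m_c)$ for every colour $c$. Write $L(\widehat\m_c)=K_v(\widehat\ba,\bb)$, with $v$ the permutation of $\widehat\m_c$. Its image is $K_v(\ba,\bb)$, where $\ba$ is obtained from $\widehat\ba$ by replacing $\alpha$ by $0$ and $\beta$ by $1$. The entry $\alpha$ becomes the last $0$ of $\ba$, and it carries a shortest segment among those beginning at $0$. The entry $\beta$ becomes the first $1$, and it carries a longest one among those beginning at $1$. So $v$ is still admissible for $(\ba,\bb)$, and the claim follows from (R4).

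\smallskip
{\it Step 2: a first lift.} Put $\Pi=\theta_\prec(L^\gamma(\widehat\m))\in\A_T$. Then $\Pi=fg$, where
$$f=L(\widehat\m_0),\qquad g=\prod_{c\neq0}\theta_\prec(L(\widehat\m_c)).$$
Both factors lie in $\mathcal B$. Each monomial of $f$ has exactly one factor $x_{\alpha b}$, with $\gamma(b)=0$, and does not involve $\beta$. Each monomial of $g$ has exactly one factor $x_{\beta b}$, and does not involve $\alpha$.

The map $\spe$ respects colours, so it commutes with $\res$. By Step 1,
\begin{equation}\label{one}
\res(\spe(\Pi))=\spe(L^\gamma(\widehat\m))=L^\gamma(\m).
\end{equation}
On the other hand, each monomial of $\spe(\tau f)$ has a factor $x_{1b}$ with $\gamma(b)=0$, which $\res$ kills. Hence
\begin{equation}\label{two}
\res(\spe(\tau\Pi))=0.
\end{equation}

By Theorem \ref{lift}, $\Pi=\varepsilon L(\n)$ for some $\n$ and some $\varepsilon=\pm1$. The monomial $M(\n)$ occurs in $\Pi$. So exactly one segment of $\n$ begins at $\alpha$, exactly one begins at $\beta$, and none has $\alpha$ or $\beta$ as its right endpoint. Changing notation, write $L(\n)=K_w(\widehat\ba,\bb)$ with $w\in S_k$ the permutation of $\n$. Then $\widehat a_i=\alpha$ and $\widehat a_{i+1}=\beta$ for some $i$.

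Let $\ba$ be obtained from $\widehat\ba$ as in Step 1. For $z\in S_k$ put
$$K_z=\spe(K_z(\widehat\ba,\bb))=K_z(\ba,\bb).$$
By (R4), each $K_z$ is zero or a basis element of $\A_\Z$. By \eqref{one},
$$\res K_w=\varepsilon L^\gamma(\m).$$

\smallskip
{\it Step 3: changing the sign.} Let $t$ be the transposition $(i,i+1)$. Then $\tau M_y(\widehat\ba,\bb)=M_{yt}(\widehat\ba,\bb)$. So $\tau$ acts as right multiplication by $t$ on the elements
$$C_z=\sum_y(-1)^{l(z)-l(y)}P_{y,z}(1)\,y\in\Z[S_k].$$
By [KL1, \S2.3], we have $C_wt=-C_w$ if $wt<w$, and
$$C_wt=C_w+C_{wt}+\sum_{z<w,\ zt<z}\mu(z,w)\,C_z\qquad\text{if }wt>w.$$
Here $\mu(z,w)$ is a non-negative integer ([KL2]), which vanishes unless $l(w)-l(z)$ is odd.

The case $wt<w$ would give $\tau\Pi=-\Pi$, contradicting \eqref{one} and \eqref{two}. So $wt>w$, and \eqref{two} becomes
\begin{equation}\label{three}
\sum_z\mu_z\res K_z=-\res K_w=-\varepsilon L^\gamma(\m),
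\end{equation}
where the $\mu_z$ are positive integers and all the lengths $l(z)$ in the sum have the same parity.

By Theorem \ref{formula}, a non-zero coefficient of $L^\gamma(\m_u)$ in $\res K_z$ has sign $(-1)^{l(z)-l(u)}$. This sign is the same for all $z$ in the sum, so there is no cancellation on the left of \eqref{three}. It follows that exactly one term is non-zero, and for that term $\res K_z=-\varepsilon L^\gamma(\m)$. Thus $K_w$ and $K_z$ are basis elements with the required images.\qed

\medskip
\noindent{\bf Proof of Theorem A.} Write $\pi'$ as a product of non-trivial irreducible factors belonging to distinct rings $\R(D)_\rho$. If $s=1$ for the line of $\rho$, then $\LJ:\R(F)_\rho\to\R(D)_\rho$ is an isomorphism which matches the irreducible representations. If $s\geq2$, Proposition \ref{flip} lifts the factor to an irreducible representation with either sign. The product of lifts of the factors is irreducible. So we always obtain $\pi'$, and we obtain $-\pi'$ as soon as one of the lines has $s\geq2$.

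Suppose that $s=1$ for all the lines involved. This means that $\C^{-1}(\rho')$ is cuspidal for every $\rho'$ in the cuspidal support of $\pi'$. An irreducible $\pi$ with $\LJ(\pi)=\pm\pi'$ is supported on these lines, so the sign is $+$.

It remains to choose the section. For each $s$ and each $\m$ compatible with the colouring modulo $s$, choose $\m^+$ with $\res L(\m^+)=L^\gamma(\m)$. Take $\m^+=\m$ whenever this is a valid choice, as it is for a single segment. Make the choice for the $\m$ with smallest endpoint $0$, and extend it by translation. The map $L^\gamma(\m)\mapsto L(\m^+)$ is then defined on every $\R(D)_\rho$, independently of the choice of $\rho$ in its line. Taking products over lines and extending linearly gives a section which extends $\C^{-1}$. Twisting by a character changes $\rho$, but changes neither $s$ nor the multisegments, so the section commutes with twisting.\qed

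\medskip
\noindent{\bf Comments.}

1) Take $s=2$ and $\m=[0,2)+[1,3)$, so that $L^\gamma(\m)=x_{02}x_{13}$. The two lifts in the proof of Proposition \ref{flip} are $K_w=x_{02}(x_{12}x_{23}-x_{13})$, with image $-L^\gamma(\m)$, and the ladder $K_z=x_{02}x_{13}-x_{03}x_{12}$, with image $L^\gamma(\m)$.

2) Theorem A treats both signs. So it also answers question 1) for the normalization of $\LJ$ in which the factor $(-1)^{n-r}$ is omitted from the character relation.

\subsection{Correspondence between the rings}

For $a<b$ in $\Z$ and a set of integers $P\subset(a,b)$, let $\m_P$ be the multisegment obtained by cutting $[a,b)$ at the points of $P$. These are all the multisegments with cuspidal support $[a,b)$.

Colour $P$ with one colour and $\Z\setminus P$ with a larger one. Theorem \ref{lift} shows that $(-1)^{|P|}y^P_{ab}$ is a basis element, and its largest monomial is $M(\m_P)$. We recover the classical formulas
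\begin{equation}\label{ell}
L(\m_P)=(-1)^{|P|}y_{ab}^P,\qquad M(\m_P)=\sum_{P'\subset P}L(\m_{P'}),
\end{equation}
the second by M\"obius inversion. Lemma \ref{schur} with $E=\Z\setminus P$ also gives
\begin{equation}\label{dual}
\iota_\Z(y^{\Z\setminus P}_{ab})=-y^P_{ab}.
\end{equation}

\begin{lemma}\label{twoell}
Let $a<b<a'<b'$, $P\subset(a,a')$ and $Q\subset(b,b')$. If $y^P_{aa'}\,y^Q_{bb'}$ is a basis element of $\A_\Z$ up to sign, then one of the following holds:

{\rm (i)} $b\in P$, $a'\notin Q$ and $Q\cap(b,a')\subset P$;

{\rm (ii)} $b\notin P$, $a'\in Q$ and $P\cap(b,a')\subset Q$.
\end{lemma}

\pf By \eqref{dual}, the involution replaces $P$ and $Q$ by their complements, and this exchanges (i) and (ii). So we may assume $a'\notin Q$, and we prove (i).

Put $U=(P\cap Q)\cup(Q\cap(a',b'))$. It contains none of $a,b,a',b'$. Let $\theta_U:\A_{\Z\setminus U}\to\A_\Z$ be the ring morphism $x_{pq}\mapsto y^U_{pq}$. It is injective, and by Theorem \ref{lift} with two colours it takes basis elements to basis elements up to sign. Grouping chains shows that
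$$\theta_U(y_{aa'}^{P\setminus U})=y_{aa'}^P,\qquad\theta_U(y_{bb'}^{Q\setminus U})=y_{bb'}^Q.$$
So the hypothesis also holds for $P\setminus U$ and $Q\setminus U$, and we may assume $U=\emptyset$. Now $Q\subset(b,a')$ and $P\cap Q=\emptyset$, and we must show that $Q=\emptyset$ and $b\in P$.

If not, $q=\max(Q\cup\{b\})$ does not belong to $P$. Then $\m_Q$ contains the segment $[q,b')$, and $\m_P$ contains a segment $[p,p')$ with $p<q<p'<b'$. Put $\m=\m_P+\m_Q$. The elementary operation on these two segments gives $\n<\m$ with as many segments as $\m$. By (R1) and \eqref{ell}, both $L(\m)$ and $L(\n)$ occur in
$$M(\m)=\sum_{P'\subset P,\ Q'\subset Q}L(\m_{P'})L(\m_{Q'}).$$
If $(P',Q')\neq(P,Q)$, every constituent of $L(\m_{P'})L(\m_{Q'})$ has fewer segments than $\m$. So both occur in $L(\m_P)L(\m_Q)$, which contradicts the hypothesis.\qed

\medskip
\noindent{\bf Proof of Theorem B.} A total order on the lines lying over that of $\rho$ is a total order $\prec$ on $\Z/s\Z$. By Theorem \ref{lift}, any family of such orders gives a morphism $\bigotimes\theta_\prec$ with the required properties. Distinct orders give distinct morphisms, as one sees on the $x_{a,a+s}$.

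Conversely, let $\theta$ have the required properties. Since $\LJ$ respects cuspidal supports, $\theta$ maps $\R(D)_\rho$ into $\R(F)_\rho$. For $a<b$ congruent modulo $s$, the element $\theta(x_{ab})$ is, up to sign, irreducible with cuspidal support $[a,b)$. By \eqref{ell} and the equality $\res\theta(x_{ab})=x_{ab}$, we have
$$\theta(x_{ab})=y_{ab}^{P(a,b)},$$
where $P(a,b)\subset(a,b)$ contains no integer congruent to $a$.

Let $a<p<b$ be congruent modulo $s$, and put $P=P(a,p)\cup P(p,b)$. In $\R(D)$, the product $x_{ap}x_{pb}$ is the sum of $x_{ab}$ and one other irreducible representation. Its image under $\theta$ is
$$y_{ap}^P\,y_{pb}^P=y_{ab}^P-y_{ab}^{P\cup\{p\}}.$$
As $\theta$ is injective, $P(a,b)$ is $P$ or $P\cup\{p\}$. Since $p\notin P(a,b)$, it is $P$. Therefore $\theta$ is determined on $\R(D)_\rho$ by the sets $P_a=P(a,a+s)$.

Now let $a<b<a+s$. The product $x_{a,a+s}x_{b,b+s}$ is irreducible in $\R(D)$, because its factors are on distinct lines. So Lemma \ref{twoell} applies to $P_a$ and $P_b$, and gives
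$$b\in P_a\iff a+s\notin P_b.$$
The same statement for the pair $(b,a+s)$ shows that $b\in P_a$ if and only if $b+s\in P_{a+s}$. We can therefore define a relation on $\Z/s\Z$ by
$$\gamma(b)\prec\gamma(a)\iff b\in P_a\qquad(a<b<a+s).$$
Of two distinct classes, exactly one precedes the other.

Three distinct classes have representatives $a<b<p<a+s$. If $\gamma(b)\prec\gamma(a)$, we are in case (i) of the lemma, and $\gamma(p)\prec\gamma(b)$ implies $\gamma(p)\prec\gamma(a)$. If $\gamma(a)\prec\gamma(b)$, we are in case (ii), and $\gamma(p)\prec\gamma(a)$ implies $\gamma(p)\prec\gamma(b)$. So $\prec$ has no cycle of length three, and it is a total order. By construction $\theta=\theta_\prec$ on $\R(D)_\rho$.

Finally, let $d>1$ and take for $\rho$ a character of $F^\times$, so that $s=d$. If $\gamma(a)$ is the second smallest colour, then $|P_a|=1$. By \eqref{ell}, $\theta(\rho'_a)$ is the negative of an irreducible representation.\qed

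\medskip
\noindent{\bf Comment.} Write $|\theta|(\pi')$ for the irreducible representation $\pm\theta(\pi')$. Then $\pi_1'\times\pi_2'$ is irreducible if and only if $|\theta|(\pi'_1)\times|\theta|(\pi'_2)$ is. In [Ba1, \S3.4.2], one such implication is derived for the lift $Lg(\C(\sigma))\mapsto Lg(\sigma)$, assuming the conjecture to which we now turn.

\section{On Badulescu's conjecture}

We use the following well-known values, for $y\leq w$ in $S_k$ with $k\leq4$. The polynomial $P_{y,w}$ equals $1$, except that
\begin{equation}\label{s4}
P_{y,3412}=1+q\ \text{ for }y\leq1324,\qquad P_{y,4231}=1+q\ \text{ for }y\leq2143.
\end{equation}
By \S\ref{coord}, the conjecture says that $\res L(\m)=L^\gamma(\m)$ for every $\gamma$-compatible $\m$, where $\gamma$ is the colouring modulo $s$.

\subsection{The case $r\leq4$}

Here $\m$ satisfies $\sum_{[a,b)\in\m}(b-a)/s\leq4$, so it has $k\leq4$ segments. Write $L(\m)=K_w(\ba,\bb)$, with $w$ the permutation of $\m$.

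The coefficient of $L^\gamma(\m)$ in $\res L(\m)$ is $1$. Indeed, by (R1), both $L(\n)$ and $L^\gamma(\n)$ are equal to $M(\n)$ plus a combination of monomials smaller for $\leq$. By Theorem \ref{formula} and \eqref{bound}, the conjecture therefore holds for $\m$ as soon as $P_{y_0,w}(1)=1$.

By \eqref{s4}, it remains to consider $k=4$ and $w\in\{3412,4231\}$. All four segments then have length $s$, so $b_j=a_{5-j}+s$, and $w$ reverses the order of the blocks of equal entries of $\ba$. If all the segments have the same colour there is nothing to prove, so assume that they do not.

If $w=3412$, then $a_1=a_2<a_3=a_4$. The two blocks have different colours, so $y_0=w$ and $P_{y_0,w}=1$.

If $w=4231$, then $a_1<a_2=a_3<a_4$. Suppose first that $\gamma(a_1)\neq\gamma(a_4)$. Then $y_0$ is $2341$, $4123$ or $4231$, according as $\gamma(a_2)$ equals $\gamma(a_1)$, equals $\gamma(a_4)$, or is a third colour. In each case $P_{y_0,w}=1$.

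Suppose finally that $\gamma(a_1)=\gamma(a_4)\neq\gamma(a_2)$. Then $\mathcal Y=\{1234,1324,4231,4321\}$, and $P_{y,w}(1)$ takes the values $2,1,1,0$ on these elements. Solving \eqref{bb} gives $N(w,4231)=N(w,1324)=1$, the other two values being $0$. The permutation $1324$ is not admissible, because $a_2=a_3$. So again $\res L(\m)=L^\gamma(\m)$.

\subsection{The case $r\geq5$}

Take for $\rho$ the trivial character of $F^\times$, so that $s=d\geq2$, and put
$$\m=[0,s)+[1,2s+1)+[s,2s)+[2s,3s).$$
Then $L(\m)$ is a representation of $GL_{5d}(F)$. We have $\ba=(0,1,s,2s)$, $\bb=(3s,2s+1,2s,s)$ and $w=4231$. The set $\mathcal Y$ consists of the six permutations fixing $2$, and all of them are $\leq w$. By \eqref{s4}, $P_{y,w}(1)=2$ for $y=1234$ and $y=1243$, and $P_{y,w}(1)=1$ for the other four.

The permutation of $\m_0=[0,s)+[s,2s)+[2s,3s)$ is the longest element of $S_3$. Hence
$$L^\gamma(\m)=\sum_{y\in\mathcal Y}(-1)^{l(w)-l(y)}M_y(\ba,\bb),$$
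and so
$$\res L(\m)=L^\gamma(\m)+M_{1243}(\ba,\bb)-M_{1234}(\ba,\bb).$$
Now $M_{1243}=x_{0,3s}\,x_{1,2s+1}$, while $M_{1234}=0$ because it has the factor $x_{2s,s}$. Therefore
$$\LJ(L(\m))=L^\gamma(\m)+L^\gamma\big([0,3s)+[1,2s+1)\big).$$
This is a sum of two irreducible representations of $GL_5(D)$.

For $r>5$, multiply $L(\m)$ by an essentially square integrable representation of $GL_{(r-5)d}(F)$ supported on another line. The product is irreducible, and its image is again a sum of two irreducible representations. This completes the proof of Theorem D.\qed

\medskip
\noindent{\bf Remark.} Both signs can occur in a single $\LJ(\pi)$. Take $d=s=3$ and $\m=[0,3)+[1,7)+[2,5)+[3,9)$. Then $w=4231$ and $\mathcal Y=\{1234,4231\}$, and Theorem \ref{formula} gives, on $GL_6(D)$,
$$\LJ(L(\m))=L^\gamma(\m)-L^\gamma\big([0,9)+[1,7)+[2,5)\big).$$
So the image of an irreducible representation need not be a true representation, even up to sign.

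\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[AKMS] H. Atobe, T. Kaletha, A. M\'inguez, S. W. Shin, The local intertwining relation for inner forms of $GL_N$, arXiv:2611.31683.

[AS] T. Arakawa, T. Suzuki, Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra, {\it J. Algebra} 209 (1998), 288--304.

[Au] A.-M. Aubert, Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique, {\it Trans. Amer. Math. Soc.} 347 (1995), 2179--2189; erratum, 348 (1996), 4687--4690.

[Ba1] A. I. Badulescu, Correspondance de Jacquet-Langlands \'etendue \`a toutes les repr\'esentations, arXiv:math/0201142.

[Ba2] A. I. Badulescu, Jacquet-Langlands et unitarisabilit\'e, {\it J. Inst. Math. Jussieu} 6 (2007), 349--379.

[Ba3] A. I. Badulescu, Global Jacquet-Langlands correspondence, multiplicity one and classification of automorphic representations (with an appendix by N. Grbac), {\it Invent. Math.} 172 (2008), 383--438.

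[Ba4] A. I. Badulescu, Correspondance de Jacquet-Langlands pour les corps locaux de caract\'eristique non nulle, {\it Ann. Sci. \'Ecole Norm. Sup.} 35 (2002), 695--747.

[BHLS] A. I. Badulescu, G. Henniart, B. Lemaire, V. S\'echerre, Sur le dual unitaire de $GL_r(D)$, {\it Amer. J. Math.} 132 (2010), 1365--1396.

[BLM] A. I. Badulescu, E. Lapid, A. M\'inguez, Une condition suffisante pour l'irr\'eductibilit\'e d'une induite parabolique de $GL(m,D)$, {\it Ann. Inst. Fourier} 63 (2013), 2239--2266.

[BB] S. Billey, T. Braden, Lower bounds for Kazhdan-Lusztig polynomials from patterns, {\it Transform. Groups} 8 (2003), 321--332.

[Br] T. Braden, Hyperbolic localization of intersection cohomology, {\it Transform. Groups} 8 (2003), 209--216.

[CG] N. Chriss, V. Ginzburg, {\it Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

[Da] J.-F. Dat, Un cas simple de correspondance de Jacquet-Langlands modulo $\ell$ (with an appendix by M.-F. Vign\'eras), {\it Proc. London Math. Soc.} 104 (2012), 690--727.

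[DKV] P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des alg\`ebres centrales simples $p$-adiques, in {\it Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, Paris, 1984.

[KL1] D. Kazhdan, G. Lusztig, Representations of Coxeter groups and Hecke algebras, {\it Invent. Math.} 53 (1979), 165--184.

[KL2] D. Kazhdan, G. Lusztig, Schubert varieties and Poincar\'e duality, {\it Proc. Sympos. Pure Math.} 36 (1980), 185--203.

[LS] V. Lakshmibai, B. Sandhya, Criterion for smoothness of Schubert varieties in $Sl(n)/B$, {\it Proc. Indian Acad. Sci. Math. Sci.} 100 (1990), 45--52.

[LM1] E. Lapid, A. M\'inguez, On a determinantal formula of Tadi\'c, {\it Amer. J. Math.} 136 (2014), 111--142.

[LM2] E. Lapid, A. M\'inguez, Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field, {\it Adv. Math.} 339 (2018), 113--190.

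[Lu] G. Lusztig, Braid group action and canonical bases, {\it Adv. Math.} 122 (1996), 237--261.

[RS] B. Rhoades, M. Skandera, Kazhdan-Lusztig immanants and products of matrix minors, {\it J. Algebra} 304 (2006), 793--811.

[Su] T. Suzuki, Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type $A$, {\it Represent. Theory} 2 (1998), 393--409.

[Ta1] M. Tadi\'c, Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$, {\it J. Reine Angew. Math.} 405 (1990), 48--77.

[Ta2] M. Tadi\'c, Representation theory of $GL(n)$ over a $p$-adic division algebra and unitarity in the Jacquet-Langlands correspondence, {\it Pacific J. Math.} 223 (2006), 167--200.

[Ze1] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, {\it Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 165--210.

[Ze2] A. Zelevinsky, Two remarks on graded nilpotent classes, {\it Russian Math. Surveys} 40 (1985), 249--250.

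\endgroup

\end{document}
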